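\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\osc}{\mathop{\mathrm{osc}}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\allowdisplaybreaks
\begin{document}

\title{Maximal signal of $h\to\mu\tau$ in the 3-3-1 model with neutral leptons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large the one-loop decay $h\to\mu\tau$ can be in the 3-3-1 model with neutral leptons, where a branching ratio of $10^{-4}$ has been reported. We cancel the non-decoupling terms of the amplitude analytically and bound the remainder for all masses and mixings of the exotic leptons. In the aligned limit, with perturbative couplings, $v_3\geq10\TeV$ and $m_{H_2^\pm}\geq1\TeV$, the largest $\Br(h\to\mu\tau)$ allowed by the $e_j\to e_i\gamma$ decays lies between $3.6\times10^{-9}$ and $6.1\times10^{-9}$. Neither a lighter charged Higgs boson nor a departure from alignment restores the reported signal.
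\end{abstract}
\maketitle

\section{Introduction}

Neutrino oscillations show that lepton flavor is not conserved, yet no lepton-flavor-violating (LFV) process has been seen among charged leptons. Their radiative decays (cLFV) obey \cite{MEG,BaBar,Belle}
\begin{align}
\Br(\mu\to e\gamma)&<1.5\times10^{-13},\nonumber\\
\Br(\tau\to e\gamma)&<3.3\times10^{-8},\nonumber\\
\Br(\tau\to\mu\gamma)&<4.2\times10^{-8}.\label{clfv}
\end{align}
The LFV decays of the standard-model-like Higgs boson (LFVHDs) are much less constrained \cite{CMS},
\be
\Br(h\to\mu\tau)<1.5\times10^{-3},
\ee
and future colliders are expected to reach about $10^{-4}$ (see Table I of Ref.~\cite{Hong}). A model can be tested in this channel only if it gives a rate of that size.

On the theory side, the 3-3-1 model with neutral leptons (331NL) \cite{Mizukoshi} has been regarded as such a model, because its exotic leptons can have large Yukawa couplings and large mixing. Hue, Long, Thuc and Nguyen calculated the one-loop form factors in the unitary gauge \cite{Hue}. They found rates up to $10^{-5}$, which fall quickly as the $SU(3)_L$ scale $v_3$ grows. Hung, Binh and Quyet imposed the cLFV limits and reported $10^{-4}$ at $v_3\simeq13\TeV$ \cite{HBQ}. Hung and Arbuzov extended that study to the other CP-even Higgs bosons and again reported a signal close to the experimental limit \cite{HA}. Similar rates have been reported in the inverse seesaw version \cite{Nguyen,Hong}, which has an additional Yukawa coupling and is not treated here. All these rates come from numerical surveys.

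Two other studies are close to ours. Herrero-Garc\'ia, Rius and Santamaria estimated by power counting that an LFVHD suppressed by both a loop factor and $m_\tau$ is far too small to observe \cite{HRS}. An estimate does not settle the present case, where single diagrams do not decouple and the second Higgs doublet may be light. Arco, Heinemeyer and Herrero studied the analogous decay $h\to bs$ in the two-Higgs-doublet model (THDM) and stressed the role of the $hH^+H^-$ coupling \cite{Arco}. That coupling also controls our result.

In this work we replace the survey by inequalities that hold over the whole parameter space. In the aligned limit used in Ref.~\cite{HBQ}, for $v_3\geq10\TeV$, $m_{H_2^\pm}\geq1\TeV$ and the conditions of Sec.~\ref{setup}, we show that
\be
3.6\times10^{-9}\leq\max\Br(h\to\mu\tau)\leq6.1\times10^{-9}.\label{main}
\ee
The maximum is taken over all points that satisfy Eq.~(\ref{clfv}). At the benchmark of Ref.~\cite{HBQ} the limit is $1.4\times10^{-10}$, so the value $10^{-4}$ is not a prediction of this model. We also give limits for a light charged Higgs boson and for a general mixing of the neutral Higgs bosons.

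Section~\ref{model} reviews the model and Sec.~\ref{couplings} lists the couplings. The amplitudes are given in Sec.~\ref{analytic} and bounded in Sec.~\ref{results}. We conclude in Sec.~\ref{concl}. Appendices \ref{appA}--\ref{appD} contain the scalar sector, the integrals, the diagrams and a comparison with earlier formulas.

\section{Review of the 3-3-1 model with neutral leptons}\label{model}

We follow the notation of Ref.~\cite{HBQ}. Under $SU(3)_L\otimes U(1)_X$ the leptons are
\be
\Psi'_{aL}=(\nu'_a,e'_a,N'_a)_L^T\sim(3,-1/3),\qquad e'_{aR}\sim(1,-1),\qquad N'_{aR}\sim(1,0).
\ee
The scalars are $\eta=(\eta^0,\eta^-,\eta'^0)^T$ and $\chi=(\chi'^0,\chi^-,\chi^0)^T$ in $(3,-1/3)$, and $\rho=(\rho^+,\rho^0,\rho'^+)^T$ in $(3,2/3)$. Their potential is
\begin{align}
V={}&\mu_1^2|\eta|^2+\mu_2^2|\rho|^2+\mu_3^2|\chi|^2+\lambda_1|\eta|^4+\lambda_2|\rho|^4+\lambda_3|\chi|^4\nonumber\\
&+\lambda_{12}|\eta|^2|\rho|^2+\lambda_{13}|\eta|^2|\chi|^2+\lambda_{23}|\rho|^2|\chi|^2\nonumber\\
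&+\tilde\lambda_{12}|\eta^\dagger\rho|^2+\tilde\lambda_{13}|\eta^\dagger\chi|^2+\tilde\lambda_{23}|\rho^\dagger\chi|^2
-\sqrt2fv_3\left(\epsilon^{ijk}\eta_i\rho_j\chi_k+\mathrm{h.c.}\right).\label{pot}
\end{align}
We choose the sign of the last term so that the minimum conditions and masses are those of Ref.~\cite{HBQ}, with $f>0$. The real parts of $\rho^0,\eta^0,\chi^0$ are $(v_k+S_k)/\sqrt2$ with $k=1,2,3$. We define
\be
v^2=v_1^2+v_2^2,\quad w^2=v_1^2+v_3^2,\quad t_{12}=\tan\beta_{12}=\frac{v_2}{v_1},\quad t_{13}=\tan\beta_{13}=\frac{v_1}{v_3},
\ee
and write $s_{kl},c_{kl}$ for the sines and cosines of these angles.

The lepton Yukawa terms are $h^e\overline{\Psi'}\rho\,e'_R+h^N\overline{\Psi'}\chi N'_R$, together with a dimension-five operator for the active neutrino masses. We work in the mass basis of the charged leptons, with masses $m_i$. The exotic leptons have masses $M_a$ and an arbitrary unitary mixing matrix, $N'_{iL}=V^L_{ia}N_{aL}$. They do not mix with the active neutrinos.

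The bosons that connect $e_i$ to $N_a$ are the gauge boson $V^\pm$, its Goldstone boson $G^\pm=-s_{13}\rho'^\pm+c_{13}\chi^\pm$, and $H^\pm\equiv H_2^\pm=c_{13}\rho'^\pm+s_{13}\chi^\pm$. Their masses are
\be
m_V^2=\frac{g^2w^2}{4},\qquad m_H^2=\ell\,w^2,\qquad \ell\equiv\frac{\tilde\lambda_{23}}{2}+ft_{12}.
\ee

The observed Higgs boson $h$ is a CP-even mass eigenstate, $S_k=o_kh+\dots$ with $\sum_ko_k^2=1$. We use
\be
a_k=\frac{o_k}{v_k},\qquad d=a_1-a_3,\qquad a_V=s_{13}^2d+a_3,\qquad\kappa_\tau=va_1,
\ee
where $\kappa_\tau$ is the $h\tau\tau$ coupling in units of its standard model (SM) value. In the aligned limit \cite{Okada,HBQ},
\be
f=\lambda_{13}t_{12}=\lambda_{23}/t_{12},\qquad o_1=\cos(\beta_{12}+\delta),\quad o_2=\sin(\beta_{12}+\delta),\quad o_3=0.\label{align}
\ee

\section{Couplings for LFV decays}\label{couplings}

The lepton interactions that we need are
\begin{align}
\mathcal L={}&\frac{\sqrt2}{w}V^{L*}_{ja}\,\overline{N_a}\Big[m_V\gamma^\mu P_LV^+_\mu-\sum_{\phi=G,H}(\alpha^\phi P_L+\beta^\phi_jP_R)\phi^+\Big]e_j+\mathrm{h.c.}\nonumber\\
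&-h\left(a_1m_j\overline{e_j}e_j+a_3M_a\overline{N_a}N_a\right),\label{yuk}
\end{align}
with
\be
\alpha^G=M_a,\qquad\beta_j^G=-m_j,\qquad\alpha^H=t_{13}M_a,\qquad\beta^H_j=m_j/t_{13}.
\ee

We use a nonlinear 't~Hooft--Feynman gauge \cite{Fujikawa,Boudjema} in which the gauge-fixing term depends on $h$. The bosonic couplings are derived in Appendix~\ref{appA} and listed in Table~\ref{tab1}. The one that matters most is the $hH^+H^-$ coupling,
\be
\lambda_H=2a_Vm_H^2+ft_{12}w^2(a_2-a_1-a_3)+m_h^2(c_{13}^2a_1+s_{13}^2a_3).\label{lamH}
\ee

\begin{table}[h]
\begin{tabular}{|c|c|}
\hline
Operator&Coefficient in $\mathcal L$\\
\hline
$hV^+_\mu V^{-\mu}$&$2m_V^2a_V$\\
$hG^+G^-$&$-(2m_V^2+m_h^2)a_V$\\
$h(G^+H^-+H^+G^-)$&$-(m_H^2-m_V^2-m_h^2)s_{13}c_{13}d$\\
$hH^+H^-$&$-\lambda_H$\\
$i\,\partial^\mu h\,V^-_\mu G^++\mathrm{h.c.}$&$2m_Va_V$\\
$i\,\partial^\mu h\,V^-_\mu H^++\mathrm{h.c.}$&$-2m_Vs_{13}c_{13}d$\\
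\hline
\end{tabular}
\caption{Bosonic couplings of $h$ in the gauge of Eq.~(\ref{gf}). Alignment is not assumed.}\label{tab1}
\end{table}

\section{Analytic formulas for cLFV and LFVHDs}\label{analytic}

We take $m_i<m_j$ and work at leading order in the external lepton masses. We also keep the terms in $m_im_j/t_{13}^2$, which are enhanced at large $t_{12}$. Loops of active neutrinos are suppressed by $\Delta m_\nu^2/m_W^2<10^{-24}$ and are omitted.

For an exotic lepton of mass $M$, we define
\begin{gather}
\av{Z}=\int_0^1dy\int_0^{1-y}dz\,Z,\qquad x=1-y-z,\nonumber\\
D_{AB}=xM^2+ym_A^2+zm_B^2-yzm_h^2,\qquad E_A=xm_A^2+(1-x)M^2-yzm_h^2,
\end{gather}
and $B_A=-\int_0^1dx\ln E_A^0$. Here $A,B\in\{V,H\}$, and a superscript $0$ means that $m_h$ is set to zero. For a function $Q(M)$ we write $Q_{ij}=\sum_aV^L_{ia}V^{L*}_{ja}Q(M_a)$. The rates involve the combination
\be
\mathcal N(P,Q)=\Big|P+\frac{m_i}{m_j}Q\Big|^2+\Big|\frac{m_i}{m_j}P+Q\Big|^2 .
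\ee

\subsection{Formulas for $e_j\to e_i\gamma$}

The one-loop dipole amplitudes are known \cite{ChengLi,Lavoura,Ninh}. With the couplings of Eq.~(\ref{yuk}) they give
\be
\Br(e_j\to e_i\gamma)=\frac{3\alpha_{\rm em}}{2\pi}\frac{v^4}{w^4}\,\mathcal N(\mathcal D_{ij},\mathcal D'_{ij})\,\Br(e_j\to e_i\bar\nu_i\nu_j),\label{brg}
\ee
where
\be
\mathcal D=\av{\frac{3xyM^2}{D^0_{VV}}}+\av{\frac{x(1+t_{13}^2y)M^2}{D^0_{HH}}},\qquad
\mathcal D'=\frac{m_im_j}{t_{13}^2}\av{\frac{xy}{D^0_{HH}}}.\label{dip}
\ee
The first term of $\mathcal D$ is the usual gauge boson function, which rises from $M^2/(4m_V^2)$ at small $M$ to $1/2$ at large $M$.

\subsection{Formulas for $h\to e_ie_j$}

We write the on-shell vertex as $h\,\overline{e_i}(C_LP_L+C_RP_R)e_j$, with
\be
C_R=\frac{m_jF_{ij}+m_iF'_{ij}}{8\pi^2w^2},\qquad C_L=\frac{m_iF_{ij}+m_jF'_{ij}}{8\pi^2w^2}.
\ee
The sum over both charge combinations is then
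\be
\Br(h\to e_ie_j)=\frac{m_hm_j^2}{512\pi^5\Gamma_hw^4}\,\mathcal N(F_{ij},F'_{ij}).\label{brh}
\ee
The diagrams are calculated in Appendix~\ref{appC}. Their sum, to all orders in $m_h$ and $v/v_3$, is
\begin{align}
F&=-\lambda_HJ_H+d\left(s_{13}^2m_H^2J_{VH}+R\right)+a_3\left(U+M^2W\right),\label{F}\\
F'&=-\frac{m_im_j}{t_{13}^2}\left[\lambda_H\av{\frac{y}{D_{HH}}}+a_3\av{\frac{xM^2}{E_H}}\right],\label{Fp}
\end{align}
where
\begin{align}
J_H&=\av{\frac{(1+t_{13}^2y)M^2}{D_{HH}}},\qquad J_{VH}=\av{\frac{(1+x)M^2}{D_{VH}}},\nonumber\\
U&=\av{\frac{(2m_V^2+m_h^2)(1-y)M^2-2m_V^2(2m_V^2-m_h^2)y}{D_{VV}}},\nonumber\\
R&=m_h^2\av{\frac{(1-y+z)M^2+2c_{13}^2m_V^2y}{D_{VH}}}-s_{13}^2(m_V^2+m_h^2)J_{VH}+s_{13}^2U,\nonumber\\
W&=B_V-B_H+\av{\frac{(1-2x)m_V^2+(1-x)M^2}{E_V}}-\av{\frac{m_H^2+(1+t_{13}^2x)M^2}{E_H}}.\label{defs}
\end{align}

Single diagrams are of order $dM^2\sim v_3^2/v$, which is much larger than their sum. In Eq.~(\ref{F}) every term multiplying $d$ carries a factor $m_h^2$ or $s_{13}^2=v_1^2/w^2$, so the cancellation has already been made.

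In the aligned limit $a_3=0$, and the amplitude becomes
\be
F=-\hat\lambda J_H-\kappa_\tau v\,c_{12}^2\ell\,(2J_H-J_{VH})+\frac{\kappa_\tau}{v}R,\label{Fal}
\ee
with
\be
\hat\lambda\equiv\lambda_H-2\kappa_\tau vc_{12}^2\ell=c_{13}^2m_h^2a_1+\lambda_{23}w^2(a_2-a_1).\label{hatl}
\ee
The factor $w^2$ in $\hat\lambda$ might seem to give a non-decoupling effect when $\delta\neq0$. It does not, because the condition that $h$ be a mass eigenstate ties $\lambda_{23}w^2(a_2-a_1)$ to the quartic couplings. We use this in Eq.~(\ref{lbound}).

\section{Numerical results}\label{results}

All numbers in this section are evaluations of closed-form inequalities. No scan is involved.

\subsection{Setup of parameters}\label{setup}

We take $v=246\GeV$, $g=0.651$, $m_h=125.1\GeV$, $m_\tau=1.777\GeV$ and $m_\mu=0.1057\GeV$. As in Ref.~\cite{HBQ}, the total width is fixed at $\Gamma_h=4.1$ MeV. With $\Phi=|F_{\mu\tau}|/v$ and $\Phi'=|F'_{\mu\tau}|/v$, Eq.~(\ref{brh}) gives
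\be
\Br(h\to\mu\tau)\leq3.722\times10^{-12}\left(\frac{10\TeV}{w}\right)^4\mathcal N(\Phi,\Phi').\label{brnum}
\ee

We impose the following conditions.
\begin{enumerate}
\item[(i)] The couplings are perturbative in the sense of Ref.~\cite{HBQ}. The scalar couplings are at most $4\pi$ in modulus and the Yukawa couplings at most $\sqrt{4\pi}$, so $M_a\leq\sqrt{2\pi}\,v_3$.
\item[(ii)] The potential is bounded from below. We use only the necessary conditions $\lambda_{1,2}>0$ and $\lambda_{12}\geq-2\sqrt{\lambda_1\lambda_2}$.
\item[(iii)] The boson $h$ is SM-like: $|s_\delta|\leq0.14$, $c_\delta>0$ and $|\kappa_\tau|\leq1.5$.
\item[(iv)] $t_{12}\leq60$, $v_3\geq4\TeV$ and $m_H\geq100\GeV$.
\end{enumerate}
Reference~\cite{HBQ} uses $|s_\delta|<0.14$, $t_{12}\leq3.5$ and $v_3\geq10.1\TeV$. These imply $|\kappa_\tau|=|c_\delta-t_{12}s_\delta|<1.5$, so our ranges contain theirs.

The mixing matrix is eliminated as follows. For a real function $Q$, let $\osc Q=\max Q-\min Q$ over the allowed range of $M$. For $i\neq j$, unitarity gives $\sum_aV^L_{ia}V^{L*}_{ja}=0$ and $\sum_a|V^L_{ia}V^L_{ja}|\leq1$. Subtracting from $Q$ the midpoint of its range, we obtain
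\be
|Q_{ij}|\leq\tfrac12\osc Q\label{gim}
\ee
for every $V^L$ and every spectrum.

\subsection{Results for cLFV}

Equation~(\ref{dip}) gives $0\leq\mathcal D\leq1+t_{13}^2/6$ and $0\leq\mathcal D'\leq m_im_j/(12t_{13}^2m_H^2)$. For $v_3\geq10\TeV$ and $m_H\geq1\TeV$, Eqs.~(\ref{brg}) and (\ref{gim}) therefore imply
\be
\Br(\tau\to\mu\gamma),\ \Br(\tau\to e\gamma)<6\times10^{-11}.\label{taubound}
\ee
These two decays place no restriction on this region.

The decay $\mu\to e\gamma$ does restrict a general $V^L$. It vanishes, together with $\tau\to e\gamma$, for
\be
V^L=\begin{pmatrix}1&0&0\\0&1/\sqrt2&1/\sqrt2\\0&-1/\sqrt2&1/\sqrt2\end{pmatrix}.\label{Vmax}
\ee
The same matrix gives $F_{\mu\tau}=[F(M_3)-F(M_2)]/2$, which saturates Eq.~(\ref{gim}) when $M_2$ and $M_3$ are at the extrema of $F$. Hence the cLFV limits do not lower the maximum of $|F_{\mu\tau}|$.

\subsection{Results for LFVHDs in the aligned limit}

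\emph{Upper bound.} Let $\bar m_A^2=m_A^2-m_h^2/4$ and $r=2\pi v_3^2/\bar m_H^2$, and define
\be
L(r)=\frac{r(r\ln r-r+1)}{(r-1)^2},\qquad K(r)=\frac{r\ln r}{r-1}.
\ee
Appendix~\ref{appA} shows that conditions (i)--(iv) imply
\be
|\hat\lambda|\leq13.36\,v,\label{lbound}
\ee
whatever the mass of the second doublet. Appendix~\ref{appB} shows that $J_H$ and $J_{VH}$ are non-negative and increase with $M$, and that
\be
J_H\leq(1+t_{13}^2/2)L(r),\qquad J_{VH}\leq2K(r),\qquad\osc R\leq3.2\,v^2.\label{Jb}
\ee
The oscillation of a difference of two increasing functions is at most the larger of their oscillations. Using also $L\leq K$ and $t_{13}^2<0.0038$, we find from Eqs.~(\ref{Fal}) and (\ref{gim})
\be
2\Phi\leq1.002\,\frac{|\hat\lambda|}{v}L(r)+|\kappa_\tau|\left[2.004\,c_{12}^2\,\ell K(r)+3.2\right].\label{master}
\ee
In particular, $2\Phi\leq13.4L(r)+3.01\,\ell K(r)+4.8$.

Alignment gives $\ell=\tilde\lambda_{23}/2+\lambda_{23}\leq6\pi$. At fixed $b$, the function $\ell K(b/\ell)$ increases with $\ell$. There are two cases.
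\begin{itemize}
\item If $\ell\geq0.1$, then $r\leq6.3/\ell$. Thus $L\leq L(63)<3.27$ and $\ell K<10.4$, so $2\Phi<80$.
\item If $\ell\leq0.1$, then $r\leq10.4/\ell$. Thus $\ell K<0.47$, so $2\Phi<13.4L(r)+6.3$.
\end{itemize}
For $F'$ we use $0\leq\av{y/D_{HH}}\leq1/(4\bar m_H^2)$ and $|\lambda_H|\leq13.36v+3vc_{12}^2\ell$. The result is
\be
\Phi\leq\max\{40,\ 6.7L(r)+3.2\},\qquad\Phi'\leq8.3\times10^{-7}\left[(1+t_{12}^2)r+3\right].\label{final}
\ee

After division by $v_3^2$, neither bound increases with $v_3$ or $m_H$. It is therefore enough to evaluate Eq.~(\ref{brnum}) at the corner of each region, with $w\geq v_3$. This gives Table~\ref{tab2}. For the first row, $r<631$ and $L(r)<5.47$.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$v_3\geq$&$m_H\geq$&$t_{12}\leq$&$\Phi$ at the corner&$\Phi'$ at the corner&$\Br(h\to\mu\tau)\leq$\\
\hline
$10\TeV$&$1\TeV$&60&40&1.9&$6.1\times10^{-9}$\\
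$10\TeV$&$100\GeV$&3.5&74&1.2&$2.1\times10^{-8}$\\
$10\TeV$&$100\GeV$&60&74&309&$4.0\times10^{-7}$\\
$4\TeV$&$1\TeV$&60&40&0.31&$2.4\times10^{-7}$\\
\hline
\end{tabular}
\caption{Upper bounds in the aligned limit, for all $V^L$ and all perturbative $M_a$.}\label{tab2}
\end{table}

The same bounds hold for $h\to e\tau$. For $h\to e\mu$ they are multiplied by $m_\mu^2/m_\tau^2$, so the first row gives $\Br(h\to e\mu)\leq2.2\times10^{-11}$.

\emph{A point close to the bound.} We choose $V^L$ as in Eq.~(\ref{Vmax}) and
\begin{gather}
v_3=10.1\TeV,\quad t_{12}=20,\quad s_\delta=0.0025,\quad m_H=1\TeV,\nonumber\\
\lambda_{12}=12.5,\quad\lambda_2=\lambda_3=\tilde\lambda_{13}=1,\quad\tilde\lambda_{12}=0,\nonumber\\
M_1=M_2=0.3\TeV,\quad M_3=25\TeV.\label{point}
\end{gather}
Equations~(\ref{rows}) and (\ref{align}), with the given $m_h$ and $m_H$, then fix
\be
\lambda_1\simeq0.099,\quad\lambda_{23}\simeq0.145,\quad f\simeq7.2\times10^{-3},\quad\lambda_{13}\simeq3.6\times10^{-4},\quad\tilde\lambda_{23}\simeq-0.27 .
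\ee
The quartic potential is at least $\lambda_1|\eta|^4+|\rho|^4+|\chi|^4-0.13|\rho|^2|\chi|^2$, so it is bounded from below. All physical scalars have positive squared masses, and the second doublet lies near $3.85\TeV$. Conditions (i)--(iv) hold, with $\kappa_\tau=0.95$ and $\hat\lambda>12.47v$.

Since $D_{HH}\leq D^0_{HH}$, we have $J_H(M_3)\geq L(625)>5.456$. Appendix~\ref{appB} gives $J_H(M_2)<0.076$. The middle term of Eq.~(\ref{Fal}) is below $10^{-3}v$. Therefore
\be
2\Phi\geq12.47\times5.380-0.95\times3.2-0.001>64,
\ee
while $\Phi'<0.22$. Equation~(\ref{brh}) now gives $\Br(h\to\mu\tau)>3.6\times10^{-9}$. The exotic leptons do not contribute to $\mu\to e\gamma$ or $\tau\to e\gamma$ here, and $\tau\to\mu\gamma$ obeys Eq.~(\ref{taubound}). Together with the first row of Table~\ref{tab2}, this proves Eq.~(\ref{main}).

This point lies at the edge of perturbativity. Its purpose is to show that the one-loop bound cannot be lowered by more than a factor $1.7$.

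\emph{The benchmark of Ref.~\cite{HBQ}.} The parameters used there are $m_V=4.5\TeV$, $t_{12}=0.5$, $m_{h_2^0}\simeq1.5\TeV$ and $1\TeV\leq m_H\leq7\TeV$. The trace of the CP-even mass matrix gives $0<\lambda_{23}v_3^2<s_{12}^2(m_h^2+m_{h_2^0}^2)$. Since $a_2-a_1=s_\delta/(vs_{12}c_{12})$, Eq.~(\ref{hatl}) yields $|\hat\lambda|\leq2.9v$.

We also have $|\kappa_\tau|\leq1.07$, $L(r)<6.11$ and $\ell K(r)<0.86$. Equation~(\ref{master}) then gives $\Phi<11.4$, and $\Phi'$ is about $10^{-3}$ at most. Hence
\be
\Br(h\to\mu\tau)\leq1.4\times10^{-10}
\ee
for every $V^L$ and all perturbative $M_a$. This is almost six orders of magnitude below the reported value. We compare the two amplitudes in Appendix~\ref{appD}.

\subsection{Results without alignment}

When $o_3\neq0$, the coupling $\lambda_H$ contains a term of order $v_3o_3$. We now drop Eq.~(\ref{align}) and the condition on $\delta$. In their place we assume $m_H,M_a\geq m_h$ and a perturbative cubic coupling, $|\lambda_H|\leq4\pi m_H$. We take $v_3\geq10\TeV$.

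Then $|d|\leq1.53/v$, $r\leq8\pi/(3\ell)$ and $c_{12}^2\ell\leq2\pi c_{12}^2+4\pi s_{12}c_{12}\leq4\pi$. With $L\leq\pi\sqrt r/4$, $K\leq\sqrt r$ and the other bounds of Appendix~\ref{appB}, the three terms of Eq.~(\ref{F}) satisfy
\begin{align}
|\lambda_H|\osc J_H&\leq\pi^2\sqrt{8\pi/3}\,(1+t_{13}^2/2)\,v_3<28.6\,v_3,\nonumber\\
|d|\osc\left(s_{13}^2m_H^2J_{VH}+R\right)&\leq1.53\,v\left(2\sqrt{32\pi^2/3}+3.2\right)<0.9\,v_3,\nonumber\\
|a_3|\osc\left(U+M^2W\right)&\leq|a_3|\left(9.4m_V^2+11\pi v_3^2\right)\leq35.6\,|o_3|\,v_3 .
\end{align}
Thus $2|F_{\mu\tau}|\leq(29.5+35.6|o_3|)v_3$. Equation~(\ref{Fp}) similarly gives
\be
\frac{|F'_{\mu\tau}|}{w^2}\leq\frac{m_\mu m_\tau}{v_1^2}\left(\frac{2\pi}{3m_h}+\frac{1}{3v_3}\right)<1.9\times10^{-4}\GeV^{-1}.
\ee
From Eq.~(\ref{brh}) we obtain
\be
\Br(h\to\mu\tau)\leq2.6\times10^{-6}\qquad\text{for }|o_3|\leq0.3,
\ee
and $6.7\times10^{-6}$ for arbitrary $o_3$. We do not claim that these two bounds are nearly attained.

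\section{Conclusions}\label{concl}

We have written the one-loop amplitude of $h\to e_ie_j$ in the 331NL model in a form where decoupling is explicit. This form can be bounded for all masses and mixings of the exotic leptons.

In the aligned limit, with $v_3\geq10\TeV$ and $m_{H_2^\pm}\geq1\TeV$, the largest $\Br(h\to\mu\tau)$ lies between $3.6\times10^{-9}$ and $6.1\times10^{-9}$. It is set by the $SU(3)_L$ scale and by perturbativity, and the lower value is reached with all three cLFV limits satisfied. A charged Higgs boson as light as $100\GeV$ cannot raise the rate above $4\times10^{-7}$. Without alignment, and with a perturbative cubic coupling, the rate stays below $7\times10^{-6}$.

The signal of $10^{-4}$ reported in Ref.~\cite{HBQ} is therefore not attainable at one loop. An observation of $h\to\mu\tau$ at the sensitivity of the LHC or of planned colliders would require interactions beyond those of this model, such as the tree-level flavor violation of a general THDM \cite{HRS}.

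\appendix

\section{Higgs and gauge bosons}\label{appA}

{\bf Couplings.} Replace $v_k$ by the background values $\omega_k=v_k+o_kh$, keeping the coefficient $fv_3$ in Eq.~(\ref{pot}) fixed. Let $V_0(\omega)$ be the potential on this background. The mass matrix of $\varphi=(\rho'^+,\chi^+)^T$ that follows from Eq.~(\ref{pot}) is
\be
\left(\frac{\tilde\lambda_{23}}2+\frac{fv_3\omega_2}{\omega_1\omega_3}\right)
\begin{pmatrix}\omega_3^2&\omega_1\omega_3\\\omega_1\omega_3&\omega_1^2\end{pmatrix}
+\mathrm{diag}\left(\frac{\partial_1V_0}{\omega_1},\frac{\partial_3V_0}{\omega_3}\right).\label{Mch}
\ee
Since $h$ is a mass eigenstate, $\partial_kV_0=m_h^2o_kh+O(h^2)$. The second term is therefore $m_h^2h\,\mathrm{diag}(a_1,a_3)$ to first order.

Let $u=\frac g2(-\omega_1,\omega_3)^T$. After an integration by parts, the scalar kinetic terms contain
\be
|u|^2V^+\!\cdot V^-+\left[i(\partial\cdot V^-)\,u^T\varphi+2iV^{-\mu}\varphi^T\partial_\mu u+\mathrm{h.c.}\right].
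\ee
The gauge-fixing term
\be
\mathcal L_{\rm gf}=-\left|\partial\cdot V^++iu^T\varphi\right|^2\label{gf}
\ee
removes the first term in the bracket and adds $uu^T$ to Eq.~(\ref{Mch}). The ghosts do not couple to leptons and play no role at this order.

The first term of Eq.~(\ref{Mch}) is $m_H^2(h)\,n_Hn_H^T$, and $u=m_V(h)\,n_G$. Here $n_H=(c_{13},s_{13})^T$ and $n_G=(-s_{13},c_{13})^T$ are evaluated on the background. At $h=0$,
\be
\frac{dm_V}{dh}=a_Vm_V,\qquad\frac{dn_H}{dh}=s_{13}c_{13}d\;n_G,\qquad\frac{dn_G}{dh}=-s_{13}c_{13}d\;n_H .
\ee
Expanding to first order in $h$ gives Table~\ref{tab1} and Eq.~(\ref{lamH}).

{\bf Bound on $\hat\lambda$.} In the aligned limit the mass matrix of $(S_1,S_2)$ is
\be
\begin{pmatrix}2\lambda_2v_1^2+ft_{12}v_3^2&\lambda_{12}v_1v_2-fv_3^2\\\lambda_{12}v_1v_2-fv_3^2&2\lambda_1v_2^2+fv_3^2/t_{12}\end{pmatrix}.
\ee
Define $k=(2\lambda_2c_{12},\lambda_{12}s_{12})$, $k'=(\lambda_{12}c_{12},2\lambda_1s_{12})$ and $o=(o_1,o_2)$, and put $\gamma=k\cdot o$, $\gamma'=k'\cdot o$. The two rows of the eigenvalue equation for $h$ are
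\be
v\gamma=m_h^2a_1+\lambda_{23}v_3^2(a_2-a_1),\qquad
v\gamma'=m_h^2a_2-\frac{\lambda_{23}v_3^2}{t_{12}^2}(a_2-a_1).\label{rows}
\ee
They imply
\be
\hat\lambda=\frac{v\gamma}{c_{13}^2}-m_h^2a_1\left(c_{13}^{-2}-c_{13}^2\right),\qquad
c_{12}^2\gamma+s_{12}^2\gamma'=\frac{m_h^2}{v^2}c_\delta<0.259 .\label{sum}
\ee
We show that $|\gamma|\leq13.3$, using $|k|,|k'|\leq8\pi$.
\begin{enumerate}
\item If $c_{12}\leq0.2$, then $|\gamma|\leq|k|\leq4\pi\sqrt{1+3c_{12}^2}<13.3$.
\item If $s_{12}\leq0.14$, the second relation in Eq.~(\ref{sum}) gives $|\gamma|<1$.
\item Otherwise $o_1,o_2>0$, so $\gamma\geq-4\pi$. For $\lambda_{12}\geq0$ we have $\gamma'\geq0$, and Eq.~(\ref{sum}) gives $\gamma<6.5$.

For $\lambda_{12}<0$, condition (ii) gives $\gamma'\geq\lambda_{12}\gamma/(2\lambda_2)$. With $n=(c_{12},s_{12})$, Eq.~(\ref{sum}) then gives $\gamma\,(k\cdot n)<0.259\times2\lambda_2<6.6$. Since $|o-n|<0.141$, we have $k\cdot n>\gamma-3.6$. Hence $\gamma<5$.
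\end{enumerate}
The first relation in Eq.~(\ref{sum}), with $t_{13}^2<0.0038$ and $|\kappa_\tau|\leq1.5$, now gives Eq.~(\ref{lbound}).

\section{Master integrals}\label{appB}

{\bf An identity.} At fixed $x$, with $y=1-x-z$, we have $\partial_zD_{VH}=m_H^2-m_V^2-m_h^2(y-z)$. Integrating $\partial_z\ln D_{VH}$ over $z$ and then over $x$ gives
\be
B_V-B_H=\av{\frac{m_H^2-m_V^2-m_h^2(y-z)}{D_{VH}}}.\label{id}
\ee

{\bf Bounds on $J_H$ and $J_{VH}$.} Since $yz\leq(y+z)/4$,
\be
D_{AB}\geq xM^2+y\bar m_A^2+z\bar m_B^2 .
\ee
Hence $M^2/D_{AB}$ increases with $M$ and $1/D_{AB}$ decreases. The functions $L$ and $K$ have the representations
\be
L(r)=\int_0^1\frac{(1-x)\,r\,dx}{xr+1-x},\qquad K(r)=\int_0^1\frac{r\,dx}{xr+1-x}=\av{\frac{r}{xr+y}}.
\ee
For either $A=V$ or $A=H$, it follows that
\be
\av{M^2/D_{AA}}\leq L(M^2/\bar m_A^2),\qquad\av{M^2/D_{VH}}\leq K(M^2/\bar m_A^2).
\ee
In $J_H$ the symmetry $y\leftrightarrow z$ lets us replace $y$ by $(1-x)/2\leq1/2$. This proves the first two bounds in Eq.~(\ref{Jb}).

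The representations also show that $L\leq K$, that both increase, and that $L/r$ and $K/r$ decrease. The inequality $xr+1-x\geq2\sqrt{rx(1-x)}$ gives $L\leq\pi\sqrt r/4$. The inequality between the logarithmic and geometric means gives $K\leq\sqrt r$.

{\bf Bounds on $U$ and $R$.} For $v_3\geq4\TeV$ we have $M^2/\bar m_V^2<60$, $K(60)<4.17$ and $m_h^2<0.01m_V^2$. The function $U$ increases with $M$, and $\av{y/D_{VV}}\leq1/(4\bar m_V^2)$. Thus
\be
\osc U\leq4.17(2m_V^2+m_h^2)+m_V^2<9.4\,m_V^2 .
\ee
Next, $s_{13}^2m_V^2=g^2v_1^2/4<0.106v^2$. The increasing part of $R$ is $m_h^2\av{(1-y+z)M^2/D_{VH}}+s_{13}^2U$. It varies by at most
\be
8.34\,m_h^2+9.4\,s_{13}^2m_V^2<3.2\,v^2 .
\ee
The rest of $R$ decreases. It varies by at most $1.01m_h^2+8.34s_{13}^2(m_V^2+m_h^2)<1.2v^2$. Hence $\osc R\leq3.2v^2$.

{\bf Bound on $W$.} For $M\geq m_h$ we have $E_A\geq xm_A^2+\frac34(1-x)M^2\geq\frac34E_A^0$. Integration by parts gives $B_A=-\ln M^2-\av{(m_A^2-M^2)/E_A^0}$, so
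\be
I_A\equiv B_A+\av{\frac{m_A^2}{E_A}}+\ln M^2=\av{\frac{M^2}{E_A^0}}+m_A^2m_h^2\av{\frac{yz}{E_AE_A^0}}.
\ee
The first term lies in $[0,1]$. The second lies in $[0,2/9]$, because $\int dy\,yz\leq1/6$ at fixed $x$ and $\int_0^1dx\,(E_A^0)^{-2}=1/(m_A^2M^2)$. Now
\be
W=I_V-I_H+\av{\frac{(1-x)M^2}{E_V}}-\av{\frac{2xm_V^2}{E_V}}-\av{\frac{(1+t_{13}^2x)M^2}{E_H}}.
\ee
The three averages are non-negative and at most $2/3$, $1$ and $\frac43(1+t_{13}^2)$. Hence $-3.6<W<1.9$, and $\osc(M^2W)\leq11\pi v_3^2$. In the same way, $0\leq\av{xM^2/E_H}\leq2/3$.

\section{One-loop diagrams for $h\to e_ie_j$}\label{appC}

We treat the crossed process $e_j(p_j)+h\to e_i(p_i)$ and omit the common factor $V^L_{ia}V^{L*}_{ja}/(8\pi^2w^2)$. Terms independent of $M$ cancel in the sum over $a$. Let $X=m_jP_R+m_iP_L$ and $X'=m_iP_R+m_jP_L$, so that the amplitude is $FX+F'X'$.

{\bf External legs.} The self-energy has the form $\not\!p\,(Z_LP_L+Z_RP_R)+SX$. From Eq.~(\ref{yuk}), the loops of $G$ and $H$ give $S=M^2(B_H-B_V)$, which is finite. The two leg diagrams add up to
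\be
\frac{a_1}{m_j^2-m_i^2}\Big[m_i(\not\!p_j+m_i)\Sigma(p_j)-m_j\Sigma(p_i)(\not\!p_i+m_j)\Big].
\ee
Between on-shell spinors the terms in $Z_{L,R}$ cancel at leading order, leaving
\be
F_{\rm leg}=a_1M^2(B_V-B_H).
\ee

{\bf Two scalars in the loop.} Let the coupling be $-\lambda h\phi^+\phi'^-$, with $\phi$ attached to $e_j$ and $\phi'$ to $e_i$. The loop momentum of $N$ is shifted to $yp_j+zp_i$, and the diagram is
\begin{align}
-\lambda\Big\langle\frac1{D_{\phi\phi'}}\Big[&\alpha^\phi\alpha^{\phi'}(ym_jP_R+zm_iP_L)+M\big(\alpha^{\phi'}\beta^\phi_jP_R+\beta_i^{\phi'}\alpha^\phi P_L\big)\nonumber\\
&+\beta_i^{\phi'}\beta_j^\phi(ym_jP_L+zm_iP_R)\Big]\Big\rangle,
\end{align}
where $m_G=m_V$. Inserting Table~\ref{tab1}, and adding the two orderings of $G$ and $H$, we find
\begin{align}
F_{GG}&=(2m_V^2+m_h^2)a_VM^2\av{\frac{1-y}{D_{VV}}},\qquad F_{HH}=-\lambda_HJ_H,\nonumber\\
F_{GH}&=-(m_H^2-m_V^2-m_h^2)\,d\,M^2\av{\frac{1-s_{13}^2(1+x)}{D_{VH}}}.
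\end{align}
The term $\beta^H_i\beta_j^H$ gives the first part of Eq.~(\ref{Fp}).

{\bf Two vectors.} Using $\gamma^\mu\!\not\!k\gamma_\mu=-2\!\not\!k$, we find
\be
F_{VV}=-4m_V^4a_V\av{y/D_{VV}}.
\ee

{\bf One vector and one scalar.} Let $k_G=a_V$, $k_H=-s_{13}c_{13}d$ and $q=p_i-p_j$. The diagram with $\phi$ attached to $e_j$ is
\be
-2m_V^2k_\phi\av{\frac{\not\!q\,\big[M\alpha^\phi P_L+\beta_j^\phi(z\!\not\!p_j+y\!\not\!p_i)P_R\big]}{D_{V\phi}}}.
\ee
On shell, $\not\!qP_L\to m_iP_L-m_jP_R$, and this term cancels against the mirror diagram. At leading order, $\not\!q\!\not\!p_j\to0$ and $\not\!q\!\not\!p_i\to m_h^2$. The two diagrams together give
\be
F_{VG}=2m_V^2m_h^2a_V\av{y/D_{VV}},\qquad F_{VH}=2m_V^2m_h^2c_{13}^2d\av{y/D_{VH}}.
\ee

{\bf Two exotic leptons.} With a scalar $\phi$ in the loop, the diagram is
\be
a_3M\Big\{\alpha^\phi(\beta_j^\phi P_R+\beta_i^\phi P_L)\Big[b_0-\av{\frac{m_\phi^2+M^2}{E_\phi}}\Big]
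-M\av{\frac{x}{E_\phi}}\Big[(\alpha^\phi)^2X+\beta_i^\phi\beta_j^\phi X'\Big]\Big\}.
\ee
Here $b_0$ is the scalar two-point function with two masses $M$ at momentum squared $m_h^2$. It cancels between $G$ and $H$, because $\alpha^G\beta_j^G=-\alpha^H\beta_j^H$. The vector loop adds $-2a_3M^2m_V^2\av{x/E_V}X$. The total is
\be
F_{NN}=a_3M^2\left(W-B_V+B_H\right),
\ee
together with the second part of Eq.~(\ref{Fp}).

{\bf The sum.} We write $a_1=d+a_3$ in $F_{\rm leg}$. The part in $a_3$ combines with $F_{NN}$ to give $a_3M^2W$. By Eq.~(\ref{id}), the part in $d$ combines with $F_{GH}$ to give
\be
dM^2\av{\frac{m_h^2(1-y+z)+s_{13}^2(1+x)(m_H^2-m_V^2-m_h^2)}{D_{VH}}}.\label{cancel}
\ee
This is the step in which the non-decoupling terms cancel. Finally, $F_{GG}+F_{VV}+F_{VG}=a_VU=(s_{13}^2d+a_3)U$. Adding $F_{HH}$ and $F_{VH}$ gives Eq.~(\ref{F}).

\section{Comparison with earlier formulas}\label{appD}

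{\bf The SM vertex.} Remove $H$, set $a_1=a_3=1/w$ and let $m_h\to0$. The diagrams of Appendix~\ref{appC} then sum to $F=3M^2/(2w)$, up to a constant. With $M\to m_t$ and $w\to v$, this is the known $hbs$ coupling $3m_bm_t^2/(16\pi^2v^3)$ times the quark mixing factor \cite{Willey}.

{\bf The unitary gauge.} The form factors of Ref.~\cite{Hue} are reproduced as $\mathcal M^{FVV}$, etc., in Appendix D of Ref.~\cite{HBQ}. In the aligned limit, our result corresponds to
\begin{align}
64\pi^2C_L=\sum_aV^L_{ia}V^{L*}_{ja}\Big[&-2g^3s_{13}o_1\mathcal M_L^{FVV}-2g^2c_{13}o_1\big(\mathcal M_L^{FVH}+\mathcal M_L^{FHV}\big)\nonumber\\
&+8o_1\mathcal M_L^{FH}+\frac{8\lambda_H}{v_3}\mathcal M_L^{FHH}\Big].\label{unit}
\end{align}
The remaining factor $\mathcal M^{FV}$ is of higher order in the lepton masses.

To check this, use $C_0=-\av{1/D}$, $C_1=-\av{y/D}$ and $C_2=\av{z/D}$. Let $B_{0,1}$ be the two-point functions $B^{(1)}_{0,1}$ of $N$ and $V$. The contributions of the first two terms of Eq.~(\ref{unit}) to $F$ are
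\begin{align}
FVV:&\quad a_VU+a_1s_{13}^2M^2(2B_0-B_1),\nonumber\\
FVH+FHV:&\quad F_{GH}+F_{VH}+a_1M^2\left[c_{13}^2B_0-s_{13}^2(B_0-B_1)\right].
\end{align}
The two-point terms add up to $a_1M^2B_0$. Together with the $FH$ term, they give $F_{\rm leg}$. The $FHH$ term gives $F_{HH}$ and $F'$. The two gauges therefore agree.

The weights printed in Ref.~\cite{HBQ} differ from those of Eq.~(\ref{unit}). The ratio of the $FVV$ and $FVH$ weights there is $-1/2$ times ours. The $FH$ and $FHH$ weights there have mass dimensions $-1$ and $+1$, although all the $\mathcal M$ are dimensionless. With those weights the cancellation in Eq.~(\ref{cancel}) does not occur. Since single diagrams exceed their sum by a factor of order $M^2/v^2$, such a mismatch can change the rate by many orders of magnitude.

We cannot tell which expression was used for the plots of Ref.~\cite{HBQ}. Our bounds follow from the Lagrangian and do not depend on that question. They apply equally to the model of Ref.~\cite{HA}, whose $hVV$ coupling agrees with ours.

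\begin{thebibliography}{99}
\bibitem{MEG} MEG II Collaboration, Eur. Phys. J. C {\bf 85}, 1177 (2025).
\bibitem{BaBar} BaBar Collaboration, Phys. Rev. Lett. {\bf 104}, 021802 (2010).
\bibitem{Belle} Belle Collaboration, JHEP {\bf 10}, 019 (2021), arXiv:2103.12994.
\bibitem{CMS} CMS Collaboration, Phys. Rev. D {\bf 104}, 032013 (2021).
\bibitem{Hong} T.~T. Hong, L.~T. Hue, L.~T.~T. Phuong, N.~H.~T. Nha and T.~P. Nguyen, arXiv:2406.11040.
\bibitem{Mizukoshi} J.~K. Mizukoshi, C.~A. de S. Pires, F.~S. Queiroz and P.~S. Rodrigues da Silva, Phys. Rev. D {\bf 83}, 065024 (2011).
\bibitem{Hue} L.~T. Hue, H.~N. Long, T.~T. Thuc and T.~P. Nguyen, Nucl. Phys. B {\bf 907}, 37 (2016), arXiv:1512.03266.
\bibitem{HBQ} H.~T. Hung, D.~T. Binh and H.~V. Quyet, arXiv:2204.01109.
\bibitem{HA} H.~T. Hung and A.~B. Arbuzov, arXiv:2212.13743.
\bibitem{Nguyen} T.~P. Nguyen {\it et al.}, Phys. Rev. D {\bf 97}, 073003 (2018), arXiv:1802.00429.
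\bibitem{HRS} J. Herrero-Garc\'ia, N. Rius and A. Santamaria, arXiv:1605.06091.
\bibitem{Arco} F. Arco, S. Heinemeyer and M.~J. Herrero, arXiv:2306.07958.
\bibitem{Okada} H. Okada, N. Okada, Y. Orikasa and K. Yagyu, Phys. Rev. D {\bf 94}, 015002 (2016).
\bibitem{Fujikawa} K. Fujikawa, Phys. Rev. D {\bf 7}, 393 (1973).
\bibitem{Boudjema} F. Boudjema and E. Chopin, Z. Phys. C {\bf 73}, 85 (1996).
\bibitem{ChengLi} T.~P. Cheng and L.~F. Li, Phys. Rev. Lett. {\bf 45}, 1908 (1980).
\bibitem{Lavoura} L. Lavoura, Eur. Phys. J. C {\bf 29}, 191 (2003).
\bibitem{Ninh} L.~T. Hue, L.~D. Ninh, T.~T. Thuc and N.~T.~T. Dat, Eur. Phys. J. C {\bf 78}, 128 (2018), arXiv:1708.09723.
\bibitem{Willey} R.~S. Willey and H.~L. Yu, Phys. Rev. D {\bf 26}, 3086 (1982).
\end{thebibliography}
\end{document}
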